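\documentclass[11pt]{article}
\usepackage{amsmath,latexsym}
\newcommand{\eproof}{\mbox{\ }\hfill $\Box$ \par \vskip 10pt}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{lemma}[Theorem]{Lemma}
\newtheorem{prop}[Theorem]{Proposition}

\begin{document}

\title{Boundary stabilization of transmission problems\\ by a convex multiplier}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent
{\bf Abstract.} We give an elementary proof of the high frequency resolvent estimate of Cardoso and Vodev for nested convex layers around a trapping obstacle, with dissipation on the outer boundary. One integration by parts with a convex weight replaces both the microlocal analysis at the interfaces and the induction on their number $m$. The loss $(\log|\lambda|)^{2^{m+1}}$ is reduced to $\log|\lambda|$, and the convexity need not be strict.

\section{Introduction and statement of results}

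Consider bounded convex domains $\Omega_1,\dots,\Omega_{m+1}$ in ${\bf R}^n$, where $m\ge1$ and $n\ge2$, and a bounded open set $\Omega_0$, the obstacle, whose exterior $E={\bf R}^n\setminus\overline\Omega_0$ is connected. We suppose that the boundaries $\Gamma_k=\partial\Omega_k$ are smooth and that $\overline\Omega_k\subset\Omega_{k+1}$ for $0\le k\le m$. The outer unit normal of $\Omega_k$ is denoted by $\nu$. The Schr\"odinger equation ($j=0$) and the wave equation ($j=1$) in these layers, damped on $\Gamma_{m+1}$, lead to the stationary problem
$$
\left\{
\begin{array}{ll}
(\lambda^2+c_k^2\Delta)u_k=v_k&\mbox{in }\Omega_k\setminus\overline\Omega_{k-1},\quad 1\le k\le m+1,\\
Bu_1=0&\mbox{on }\Gamma_0,\\
u_k=u_{k+1},\quad\partial_\nu u_k=\partial_\nu u_{k+1}&\mbox{on }\Gamma_k,\quad 1\le k\le m,\\
\partial_\nu u_{m+1}+i\lambda^ja\,u_{m+1}=0&\mbox{on }\Gamma_{m+1}.
\end{array}
\right.
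\eqno{(1.1)}
$$
Here $B=Id$ or $B=\partial_\nu$, the speeds are constants with
$$c_1>c_2>\dots>c_{m+1}>0,\eqno{(1.2)}$$
and the damping coefficient satisfies
$$a\in C(\Gamma_{m+1};{\bf R}),\qquad a\ge a_0>0.\eqno{(1.3)}$$
We write $u=R^j(\lambda)v$ for the solution of (1.1), and regard $R^j(\lambda)$ as an operator on $H=\oplus_{k=1}^{m+1}L^2(\Omega_k\setminus\overline\Omega_{k-1},c_k^{-2}dx)$.

The obstacle will enter only through the exterior problem without layers. Denote by $\Delta_B$ the self-adjoint Laplacian on $L^2(E)$ with boundary condition $B$, and put
$${\cal R}_0(\lambda)=(\lambda^2+c_1^2\Delta_B)^{-1},\qquad {\rm Im}\,\lambda<0.$$
Fix $\chi\in C_0^\infty({\bf R}^n)$ equal to $1$ on $\Omega_1$. As usual, $\chi{\cal R}_0(\lambda)\chi$ also stands for the continuation of the cutoff resolvent to and across the real axis. Its norm is always taken on $L^2(E)$. For a non-trapping obstacle one has the classical bound
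$$\|\chi{\cal R}_0(\lambda)\chi\|\le C\lambda^{-1},\qquad\lambda\ge1.\eqno{(1.4)}$$
Our argument first recovers Theorem 1.1 of Cardoso and Vodev \cite{CV}, whose geometric hypothesis on $\Omega_0$ is used there only through (1.4).

\begin{Theorem} If (1.2), (1.3) and (1.4) hold, there are $C,\lambda_0>0$ such that, for $j=0,1$,
$$\|R^j(\lambda)\|_{H\to H}\le C|\lambda|^{-j},\qquad\lambda\in{\bf R},\ |\lambda|\ge\lambda_0.\eqno{(1.5)}$$
\end{Theorem}

The main theorem of \cite{CV} allows trapped rays. Its hypothesis is that, for some $C,C_1,C_2,p>0$,
$$
\begin{array}{c}
\chi{\cal R}_0(\lambda)\chi\ \mbox{ is analytic in }\ \{|{\rm Im}\,\lambda|\le C_1,\ |\lambda|\ge C_2\},\\[3pt]
\mbox{and }\ \|\chi{\cal R}_0(\lambda)\chi\|\le C|\lambda|^p\ \mbox{ in this region.}
\end{array}
\eqno{(1.6)}
$$
This condition does not depend on the cutoff (see the remark in Section 3). With Dirichlet conditions it holds for two disjoint strictly convex bodies, and for several such bodies under the assumptions of Ikawa \cite{I}. We prove the following

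\begin{Theorem} If (1.2), (1.3) and (1.6) hold, there are $C,\lambda_0>0$ such that, for $j=0,1$,
$$\|R^j(\lambda)\|_{H\to H}\le C|\lambda|^{-j}\log|\lambda|,\qquad\lambda\in{\bf R},\ |\lambda|\ge\lambda_0.\eqno{(1.7)}$$
\end{Theorem}

This contains Theorem 1.3 of \cite{CV}, in which $\Omega_1,\dots,\Omega_{m+1}$ are strictly convex and the logarithm is raised to the power $2^{m+1}$. The energy decay estimates of \cite[Corollaries 1.2 and 1.4]{CV} are deduced there from the resolvent bounds by a separate argument, which we do not repeat. Nor do we treat the exterior transmission problems of \cite{CV}, since our proof does not pass through them.

The proof in \cite{CV} adds one layer at a time, and the loss is squared at each step. Each step rests on results of Cardoso, Popov and Vodev \cite{CPV}: an a priori estimate near a strictly concave boundary, and microlocal properties of the exterior Dirichlet-to-Neumann map, including at glancing. We use none of these. We multiply the equation by the derivative of $\bar u$ along $\nabla\varphi$, where $\varphi$ is a convex function of the distance to a convex body lying between $\Omega_0$ and $\Gamma_1$. This vector field vanishes near the obstacle and points outwards on all of $\Gamma_1,\dots,\Gamma_{m+1}$ at once. It therefore controls $u$ outside a compact subset of $\Omega_1$, up to an error $O(\lambda^{-1})\|u\|$. The rest of $u$ is estimated by ${\cal R}_0(\lambda)$, whose logarithmic loss is too small to prevent the absorption of that error.

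The individual tools are known. Multipliers with convex weights go back to Morawetz \cite{M}, and vector fields normal to a convex body were used by Bloom and Kazarinoff \cite{BK}. The favorable sign of the interface terms for ordered speeds appears in Lions \cite[Chapter VI]{L}; see \cite{EIMO} for a recent extension. The closest elementary resolvent estimates are those of Moiola and Spence \cite{MS} and of Graham, Pembery and Spence \cite{GPS}. They use the radial field and cover star-shaped layers around a star-shaped Dirichlet obstacle, which excludes trapping. A field that degenerates in the trapping region is used in \cite{CSGS} for a special class of Dirichlet obstacles, without interfaces.

Estimating a cutoff of $u$ by a model resolvent is the black box method of Burq and Zworski \cite{BZ}, and is also a step in \cite{CV}. The passage from (1.6) to a logarithmic bound on the real axis is due to Burq \cite{B}, by the maximum principle of Tang and Zworski \cite{TZ}; we include the short proof. These ingredients give (1.7) with $(\log|\lambda|)^2$, which is already stronger than the theorem of \cite{CV}. To remove the square we follow Christianson, Schenck, Vasy and Wunsch \cite{CSVW} in using a square root gain away from the trapped set, found by Datchev and Vasy \cite{DV}. Here that gain comes from the same multiplier.

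In Section 2 we state the multiplier estimate, deduce a bound for $R^j(\lambda)$ in terms of ${\cal R}_0(\lambda)$, and obtain Theorem 1.1. Theorem 1.2 is derived in Section 3. Section 4, which is independent of the arguments before it, contains the integration by parts.

\section{The case of a non-trapping obstacle}

Since $R^0(-\lambda)=R^0(\lambda)$ and $R^1(-\lambda)v=\overline{R^1(\lambda)\bar v}$, we may take $\lambda\ge1$. Constants $C$ never depend on $\lambda$ or on the functions being estimated. Put $\Omega=\Omega_{m+1}\setminus\overline\Omega_0$ and $\Gamma=\Gamma_{m+1}$. We write $\|u\|=\|u\|_{L^2(\Omega)}$ and use the semi-classical norms
$$\|u\|_{H^1(U)}^2=\|u\|_{L^2(U)}^2+\lambda^{-2}\|\nabla u\|_{L^2(U)}^2.$$
Let $q=c_k^{-2}$ on $\Omega_k\setminus\overline\Omega_{k-1}$, and let $f=qv$. Then (1.1) says that $u\in H^1(\Omega)$ is a weak solution of
$$(\Delta+\lambda^2q)u=f\ \mbox{ in }\Omega,\qquad Bu=0\ \mbox{ on }\Gamma_0,\eqno{(2.1)}$$
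with $\partial_\nu u=-i\lambda^jau$ on $\Gamma$. The associated sesquilinear form is a compact perturbation of a coercive one. By the Fredholm alternative, an a priori bound for $u$ therefore also proves that $R^j(\lambda)$ exists.

The following estimate, proved in Section 4, requires no dynamical assumption on $\Omega_0$.

\begin{prop} Suppose (1.2). There is a compact set $K$, with $\overline\Omega_0\subset K\subset\Omega_1$, such that the following holds with $\omega=\Omega\setminus K$. If $\lambda\ge1$ and $u\in H^1(\Omega)$ satisfies (2.1) with $f\in L^2(\Omega)$ and $\partial_\nu u\in L^2(\Gamma)$, then
$$\|u\|_{H^1(\omega)}^2\le C\left(\lambda^{-1}\|f\|\,\|u\|_{H^1(\Omega)}+\lambda^{-2}\|u\|^2+\|u\|_{L^2(\Gamma)}^2+\lambda^{-2}\|\partial_\nu u\|_{L^2(\Gamma)}^2\right).\eqno{(2.2)}$$
\end{prop}

Let ${\bf 1}_\omega$ be the characteristic function of $\omega$. We measure the loss caused by the obstacle by
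$$M(\lambda)=1+\lambda\|\chi{\cal R}_0(\lambda)\chi\|,\qquad N(\lambda)=1+\lambda\|\chi{\cal R}_0(\lambda)\chi{\bf 1}_\omega\|\le M(\lambda).$$

\begin{Theorem} Suppose (1.2) and (1.3). There are $C,\gamma>0$ such that, whenever $\lambda\ge1$ and $N(\lambda)\le\gamma\lambda$,
$$\|R^j(\lambda)\|_{H\to H}\le C\lambda^{-j}\left(M(\lambda)+N(\lambda)^2\right),\qquad j=0,1.\eqno{(2.3)}$$
\end{Theorem}

Under (1.4) both $M$ and $N$ are bounded, so Theorem 1.1 is a special case.

\medskip

{\it Proof of Theorem 2.2.} For a solution of (1.1), Green's formula reads
$$\int_\Omega f\bar u=\lambda^2\int_\Omega q|u|^2-\|\nabla u\|^2-i\lambda^j\int_\Gamma a|u|^2.$$
Its imaginary and real parts give
$$\|u\|_{L^2(\Gamma)}^2\le a_0^{-1}\lambda^{-j}\|f\|\,\|u\|,\qquad\|u\|_{H^1(\Omega)}\le C\|u\|+C\lambda^{-2}\|f\|.$$
Moreover $\lambda^{-1}|\partial_\nu u|\le C|u|$ on $\Gamma$. Hence (2.2) implies
$$\|u\|_{H^1(\omega)}^2\le C\left(\lambda^{-j}\|f\|\,\|u\|+\lambda^{-3}\|f\|^2+\lambda^{-2}\|u\|^2\right).\eqno{(2.4)}$$

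Take $\psi\in C_0^\infty(\Omega_1)$ equal to $1$ near $K$. Then $\psi u$ lies in the domain of $\Delta_B$, so $\psi u=\chi{\cal R}_0(z)\chi(z^2+c_1^2\Delta)\psi u$ for ${\rm Im}\,z<0$. Letting $z\to\lambda$, we get
$$\psi u=c_1^2\,\chi{\cal R}_0(\lambda)\chi\left(\psi f+[\Delta,\psi]u\right).$$
The functions $(1-\psi)u$ and $[\Delta,\psi]u$ vanish outside $\omega$, and $\|[\Delta,\psi]u\|\le C\lambda\|u\|_{H^1(\omega)}$. Consequently
$$\|u\|\le CM\lambda^{-1}\|f\|+CN\|u\|_{H^1(\omega)}.\eqno{(2.5)}$$
Squaring (2.5), inserting (2.4) and using $N\le M$, we obtain
\begin{align*}
\|u\|^2&\le CM^2\lambda^{-2}\|f\|^2+CN^2\lambda^{-j}\|f\|\,\|u\|+CN^2\lambda^{-2}\|u\|^2\\
&\le C(M^2+N^4)\lambda^{-2j}\|f\|^2+\left(\tfrac14+C\gamma^2\right)\|u\|^2.
\end{align*}
For small $\gamma$ the last term is absorbed by the left-hand side, and (2.3) follows.
\eproof

\section{The case of a trapping obstacle}

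We now assume (1.6) and estimate $M$ and $N$. For large $\lambda$, consider the segment
$$I_\lambda=\{\mu-i/\log\lambda:\ \lambda/2\le\mu\le3\lambda/2\}.$$
Since $\Delta_B$ is self-adjoint,
$$\|{\cal R}_0(z)\|\le|{\rm Im}\,z^2|^{-1}\le\lambda^{-1}\log\lambda,\qquad z\in I_\lambda.\eqno{(3.1)}$$
Bounds on $I_\lambda$ are carried to the real axis by the following form of the argument of \cite{TZ} and \cite{B}.

\begin{lemma} Let $T(z)$ be an operator-valued function which is analytic, with $\|T(z)\|\le C|z|^p$, in the region of (1.6). Then, for large $\lambda$,
$$\|T(\lambda)\|\le C\lambda^{-1}+C\sup_{z\in I_\lambda}\|T(z)\|.$$
\end{lemma}

{\it Proof.} Put $A=(p+1)/C_1$ and consider
$$G(\zeta)=e^{-\zeta^2+iA\zeta\log\lambda}\,T(\lambda+\zeta),\qquad\zeta=s+it,$$
on the rectangle $|s|\le\lambda/2$, $-1/\log\lambda\le t\le C_1$. The scalar factor has modulus $e^{t^2-s^2}\lambda^{-At}$. It is $O(1)$ on the bottom side, $O(\lambda^{-p-1})$ on the top side, and $O(e^{-\lambda^2/4})$ on the vertical sides. Thus $\|G\|\le C\sup_{I_\lambda}\|T\|$ on the bottom side and $\|G\|\le C\lambda^{-1}$ on the other three. Since $G(0)=T(\lambda)$, the maximum principle gives the result.
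\eproof

Taking $T=\chi{\cal R}_0\chi$ and using (3.1), we find
$$N(\lambda)\le M(\lambda)\le C\log\lambda.\eqno{(3.2)}$$
So Theorem 2.2 applies for all large $\lambda$ and yields
$$\|R^j(\lambda)\|_{H\to H}\le C\lambda^{-j}(\log\lambda)^2.\eqno{(3.3)}$$
As $2<2^{m+1}$, {\it this already proves Theorem 1.3 of} \cite{CV}.

To improve (3.3) to (1.7), we use the version of Proposition 2.1 with no interfaces and no outer boundary. It too is proved in Section 4.

\begin{prop} For $\lambda\ge1$ and $w\in H^2(E)$,
$$\|w\|_{L^2(\omega)}^2\le C\lambda^{-1}\|(\lambda^2+c_1^2\Delta)w\|_{L^2(E)}\|w\|_{H^1(E)}+C\lambda^{-2}\|w\|_{L^2(E)}^2.\eqno{(3.4)}$$
\end{prop}

{\it Proof of Theorem 1.2.} By (2.3) and (3.2), it is enough to show that $N(\lambda)^2\le C\log\lambda$. Let $z\in I_\lambda$, $\mu={\rm Re}\,z$ and $\|h\|_{L^2(E)}=1$, and put
$$w={\cal R}_0(z)^*h=(\bar z^2+c_1^2\Delta_B)^{-1}h\in H^2(E).$$
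By (3.1) we have $\|w\|_{L^2(E)}\le\lambda^{-1}\log\lambda$. Since $|\mu^2-\bar z^2|\le4\lambda/\log\lambda$, it follows that $\|(\mu^2+c_1^2\Delta)w\|_{L^2(E)}\le5$. Green's formula then gives
$$c_1^2\|\nabla w\|_{L^2(E)}^2\le\mu^2\|w\|_{L^2(E)}^2+5\|w\|_{L^2(E)},$$
so that $\|w\|_{H^1(E)}\le C\lambda^{-1}\log\lambda$. We apply (3.4) at the frequency $\mu$, which is comparable to $\lambda$, and get $\|w\|_{L^2(\omega)}^2\le C\lambda^{-2}\log\lambda$. In other words,
$$\|{\cal R}_0(z){\bf 1}_\omega\|=\|{\bf 1}_\omega{\cal R}_0(z)^*\|\le C\lambda^{-1}(\log\lambda)^{1/2},\qquad z\in I_\lambda.$$
Lemma 3.1 with $T=\chi{\cal R}_0\chi{\bf 1}_\omega$ now gives $N(\lambda)\le C(\log\lambda)^{1/2}$.
\eproof

\noindent
{\bf Remark.} In \cite{CV} the cutoff in (1.6) is only required to equal $1$ on $\Omega_0$. We recall the standard reason why this makes no difference. Suppose that (1.6) holds for one such cutoff $\chi_0$, and take $\eta\in C_0^\infty(\{\chi_0\ne0\})$ equal to $1$ near $\overline\Omega_0$. Let $Q=c_1^2[\Delta,\eta]$, and let $S=(\lambda^2+c_1^2\Delta)^{-1}$ be the free resolvent on ${\bf R}^n$. For ${\rm Im}\,\lambda<0$,
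$${\cal R}_0=(1-\eta)S+{\cal R}_0(\eta+QS),\qquad{\cal R}_0=S(1-\eta)+(\eta-SQ){\cal R}_0.$$
Substituting the second identity into the right-hand side of the first expresses $\chi{\cal R}_0\chi$ through $\chi_0{\cal R}_0\chi_0$ and cutoffs of $S$, $QS$ and $SQ$. The latter are analytic and polynomially bounded at high frequency in every horizontal strip. Hence (1.6) holds for $\chi$, with other constants.

\section{Proof of Propositions 2.1 and 3.2}

We begin with the weight. We write $\varphi''$ for the Hessian matrix of $\varphi$, and $\rho_\varepsilon\ge0$ for a standard mollifier supported in $\{|x|\le\varepsilon\}$.

\begin{lemma} There are a compact set $K$, with $\overline\Omega_0\subset K\subset\Omega_1$, and a convex function $\varphi\in C^\infty({\bf R}^n)$, whose derivatives of each positive order are bounded, such that

(i) $\varphi$ is constant near $\overline\Omega_0$;

(ii) $\varphi''$ is positive definite on the closure of ${\bf R}^n\setminus K$;

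(iii) $\partial_\nu\varphi>0$ on $\Gamma_k$ for $1\le k\le m+1$.
\end{lemma}

{\it Proof.} Choose a compact convex body $K_0\subset\Omega_1$ which contains $\overline\Omega_0$ in its interior and has smooth boundary with positive principal curvatures. If $\Gamma_1$ has positive curvatures, a slightly shrunken copy of $\overline\Omega_1$ will do. In general, place the origin in $\Omega_1$ and let $\sigma$ be the Minkowski functional of $\Omega_1$, which is convex and Lipschitz. Fix $\theta$ with $\max_{\overline\Omega_0}\sigma<\theta<1$, and take $K_0=\{\rho_\delta*\sigma+\delta|x|^2\le\theta\}$ with $\delta>0$ small. The defining function is smooth with positive definite Hessian, and $\theta$ exceeds its minimum, so $K_0$ is as required.

Let $d(x)={\rm dist}(x,K_0)$ and $\varphi_0=(1+d^2)^{1/2}$. The function $\varphi_0$ is convex, Lipschitz, and constant on $K_0$. Outside $K_0$ the function $d$ is smooth and $\nabla d=(x-y)/d$, where $y$ is the point of $K_0$ nearest to $x$. The matrix $d''$ annihilates $\nabla d$. On the orthogonal complement of $\nabla d$ its eigenvalues are $\kappa_i/(1+d\kappa_i)>0$, where the $\kappa_i$ are the principal curvatures at $y$ (cf. \cite[Section 14.6]{GT}). Therefore
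$$\varphi_0''=\varphi_0^{-3}\,\nabla d\otimes\nabla d+\varphi_0^{-1}d\,d''$$
is positive definite outside $K_0$. If $x\in\Gamma_k$ with $k\ge1$, then $y$ is an interior point of the convex set $\Omega_k$. Hence $(x-y)\cdot\nu(x)>0$, that is, $\partial_\nu\varphi_0(x)>0$.

Now take $\varphi=\rho_\varepsilon*\varphi_0$ and $K=\{d\le2\varepsilon\}$. Then $\varphi$ is convex and satisfies (ii), and its derivatives are bounded because $\varphi_0$ is Lipschitz. For small $\varepsilon$ we also have $K\subset\Omega_1$, (i) and (iii).
\eproof

{\it Proof of Proposition 2.1.} Let $K$ and $\varphi$ be as in the lemma. By (ii) there is a smooth function $b\ge0$, compactly supported in the open set where $\varphi''$ is positive definite, with $b>0$ on $\overline\omega$. After multiplying $b$ by a small constant we have $\varphi''\ge b\,Id$ everywhere. Put
$$g=\Delta\varphi-b,\qquad Lu=2\nabla\varphi\cdot\nabla u+gu.$$

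First let $u\in C^\infty(\overline\Omega)$ be arbitrary, put $f=(\Delta+\lambda^2q)u$, and consider the vector field
$$J={\rm Re}\,(\overline{Lu}\,\nabla u)+\left(\lambda^2q|u|^2-|\nabla u|^2\right)\nabla\varphi-\tfrac12|u|^2\nabla g.$$
In each layer $q$ is constant, and the divergences of the three terms are, respectively,
\begin{align*}
&{\rm Re}\,(\overline{Lu}\,\Delta u)+2\varphi''\nabla u\cdot\nabla\bar u+\nabla\varphi\cdot\nabla|\nabla u|^2+g|\nabla u|^2+\tfrac12\nabla g\cdot\nabla|u|^2,\\
&{\rm Re}\,(\overline{Lu}\,\lambda^2qu)+\lambda^2qb|u|^2-\nabla\varphi\cdot\nabla|\nabla u|^2-(\Delta\varphi)|\nabla u|^2,\\
&-\tfrac12\nabla g\cdot\nabla|u|^2-\tfrac12(\Delta g)|u|^2.
\end{align*}
Adding them and using $2\varphi''-b\,Id\ge b\,Id$, we get
$$b\left(|\nabla u|^2+\lambda^2q|u|^2\right)\le{\rm div}\,J-{\rm Re}\,(f\,\overline{Lu})+\tfrac12(\Delta g)|u|^2.\eqno{(4.1)}$$

We integrate (4.1) over each layer and sum. By (i), $J$ vanishes near $\Gamma_0$. Across an interface only $q$ jumps. So the total contribution of ${\rm div}\,J$ is
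$$\int_\Gamma J\cdot\nu-\lambda^2\sum_{k=1}^m\left(c_{k+1}^{-2}-c_k^{-2}\right)\int_{\Gamma_k}(\partial_\nu\varphi)|u|^2\le\int_\Gamma J\cdot\nu,\eqno{(4.2)}$$
by (1.2) and (iii). On $\Gamma$ we have $\partial_\nu\varphi\ge\beta$ for some constant $\beta>0$, and thus
$$J\cdot\nu\le C(|\nabla u|+|u|)|\partial_\nu u|+C\lambda^2|u|^2-\beta|\nabla u|^2\le C\left(\lambda^2|u|^2+|\partial_\nu u|^2\right).\eqno{(4.3)}$$
Finally, $\|Lu\|\le C\lambda\|u\|_{H^1(\Omega)}$, and $b$ has a positive lower bound on $\omega$. After division by $\lambda^2$, (4.1)--(4.3) give (2.2) for $u\in C^\infty(\overline\Omega)$. By density, (2.2) holds for all $u\in H^2(\Omega)$.

Since $a$ is only continuous, we also need (2.2) at the regularity stated in the proposition. For such a $u$, take $h_\ell\in C^\infty(\Gamma)$ converging to $\partial_\nu u$ in $L^2(\Gamma)$, and solve
$$(1-\Delta)w_\ell=(1-\Delta)u\ \mbox{ in }\Omega,\qquad Bw_\ell=0\ \mbox{ on }\Gamma_0,\qquad\partial_\nu w_\ell=h_\ell\ \mbox{ on }\Gamma.$$
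Elliptic regularity gives $w_\ell\in H^2(\Omega)$. Green's formula and the trace theorem give $w_\ell\to u$ in $H^1(\Omega)$, and then $\Delta(w_\ell-u)=w_\ell-u\to0$ in $L^2(\Omega)$. For fixed $\lambda$, every term of (2.2) for $w_\ell$ therefore converges to the corresponding term for $u$.
\eproof

{\it Proof of Proposition 3.2.} By density we may assume that $w$ is the restriction to $E$ of a function in $C_0^\infty({\bf R}^n)$. Integrate (4.1) over $E$, with $u=w$ and $q\equiv c_1^{-2}$. The field $J$ has compact support in $E$, so ${\rm div}\,J$ contributes nothing. Since $\nabla\varphi$, $g$ and $\Delta g$ are bounded on ${\bf R}^n$, the remaining terms give (3.4).
\eproof

\end{document}
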